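# On Equational Graphs: Isomorphism, Pushdown Systems and Exponential Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Equational graphs are the countable graphs generated by deterministic hyperedge-replacement grammars. They include the transition graphs of pushdown automata. Courcelle proved in 1990 that their isomorphism problem is decidable, by a procedure with non-elementary running time.

We determine the complexity of this problem: it is EXPTIME-complete. The upper bound needs no assumption on degrees or connectivity, and no distinguished root. We also prove that isomorphism of pushdown graphs is EXPTIME-complete, although the grammars we use for these graphs have exponential size.

## 1. Introduction

Muller and Schupp [13] showed that the transition graph of a pushdown automaton is assembled from finitely many repeating shapes. *Equational graphs* [7] extend this idea. Such a graph is specified by a grammar with one rule for each nonterminal, and is obtained by applying the rules forever. It may be disconnected, and its vertices may have infinite degree.

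A basic question about these specifications is whether two of them describe the same graph. Courcelle [7] proved that this is decidable, by characterising each equational graph in monadic second-order logic. As Lohrey and Mathissen point out [11], the resulting procedure is not elementary. Exact bounds have since been found for several classes of trees [10, 11, 15], but we know of no earlier elementary bound for equational graphs in general.

We prove that isomorphism is EXPTIME-complete, both for equational graphs and for pushdown graphs. For pushdown automata, isomorphism is therefore much easier than bisimilarity, which is non-elementary [1].

The obstacle is that two grammars can build one graph in very different orders. A vertex created early by the first may lie far down in the derivation of the second, and guessing its address is too expensive. We leave most of the address undetermined, as a *gap* to be filled in later. This is safe provided that independent parts of the computation never have to agree on the contents of a gap. We achieve that with a normal form in which connections are always witnessed at polynomial depth. A long stretch of the derivation that contains no deleted vertex then belongs to a single connected component.

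Section 2 fixes notation. Section 3 introduces the normal form, called a *plan*, and Section 4 converts grammars to plans. Section 5 defines *runs*, which compare two plans. We turn runs into isomorphisms in Section 6, and go back in Section 7, where the algorithm is obtained. Pushdown graphs are treated in Section 8, and lower bounds in Section 9. Sections 10 and 11 discuss related and further work. Two proofs about grammars are deferred to the appendix.

## 2. Preliminaries

A *graph* is a countable set of vertices with a set of directed edges, labelled from a finite alphabet. Loops can serve as vertex labels, and in particular can single out a root. Paths and connectivity ignore the direction of edges unless we say otherwise. For a set $C$ of vertices, $N(C)$ is the set of vertices outside $C$ that have a neighbour in $C$.

### 2.1. Graph grammars

**Definition 2.1.** A *grammar* has finitely many nonterminals. Each nonterminal $A$ has one *rule*, consisting of

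- a finite graph $R_A$;
- a tuple of distinct vertices of $R_A$, the *ports* of $A$;
- a finite list of *calls* $B(\vec x)$, where $\vec x$ lists a vertex of $R_A$ for each port of $B$, with repetitions allowed.

There is a start nonterminal, which has no ports. The *width* of the grammar is the largest number of vertices in a rule.

The *derivation tree* of $A$ has its root labelled by $A$, and every node has a child for each call in its rule. Place a copy of the appropriate rule at every node, and identify its ports with the arguments of the call. The result is the graph $[\![A]\!]$. The grammar *generates* the graph of its start nonterminal, and graphs obtained in this way are called *equational*.

A vertex is *present* at a node if it belongs to the copy placed there. It is *created* at the node where it is not a port, and its *depth* is the depth of that node. The nodes at which a vertex is present form a subtree, rooted where it is created.

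The format of [7] also allows hyperedges, parallel edges and fusion of vertices. These can be removed in polynomial time. Replace each hyperedge by a new vertex with numbered edges to its ends. Then compute, as a least fixed point, which ports each nonterminal fuses, and carry out the fusions in the rules beforehand.

**Example 2.2.** Let $A(p)$ create a vertex $q$ and an edge $p\to q$, and call $A(q)$. This generates a ray starting at $p$.

Now let $D_0(p,q)$ be an edge $p\to q$, and let $D_{i+1}(p,q)$ create $r$ and call $D_i(p,r)$ and $D_i(r,q)$. If $B(p)$ creates $q$ and calls $D_n(p,q)$ and $B(q)$, then $B$ generates the same ray. The first vertex created by $B$ is the $2^n$-th vertex created by $A$. In a derivation that branches, there would be doubly exponentially many candidates at that depth.

### 2.2. Link height

Our bounds depend on how far a nonterminal must be expanded before the connections between its ports appear.

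**Definition 2.3.** A *link* of $A$ is a path in $[\![A]\!]$ between two distinct ports that has no port as an inner vertex. A grammar has *link height* at most $h$ if any two ports joined by a link are joined by one whose inner vertices have depth less than $h$. *Directed link height* is defined likewise, using directed paths.

**Lemma 2.4.** *A grammar with $n$ nonterminals and width $w$ has link height and directed link height at most $nw^2$. One can compute in polynomial time the edges between ports of each $[\![A]\!]$, and the pairs of ports joined by links or by directed links.*

The proof is in Appendix A.

## 3. Plans

A plan creates one vertex at a time, and then forks into possibly infinitely many independent parts.

**Definition 3.1.** A *plan* has finitely many *types*. Each type $A$ has

- an *arity* $k_A$;
- a graph $L_A$ on $\{0,\dots,k_A\}$, all of whose edges are incident with $0$;
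- finitely many *branches* $(B,\iota)$, each with a *multiplicity* in $\{1,2,\dots,\omega\}$.

In a branch, $B$ is a type and $\iota:\{1,\dots,k_B\}\to\{0,\dots,k_A\}$ is an injection whose image contains $0$. There is a start type, of arity $0$. Finite multiplicities are written in binary.

Given $\vec x=(x_1,\dots,x_{k_A})$ and a further element $x_0$, we write $L_A(x_0,\vec x)$ for the edges of $L_A$ with each $i$ replaced by $x_i$. We write $x\circ\iota$ for $(x_{\iota(1)},\dots,x_{\iota(k_B)})$.

A plan unfolds to a tree whose root has the start type. A vertex $x_0$ of type $A$, with *ports* $\vec x$, has as many children along $(B,\iota)$ as the multiplicity prescribes. These children have type $B$ and ports $x\circ\iota$. Thus the ports of a vertex are distinct proper ancestors, and include its parent.

The *graph of the plan* has the vertices of this tree, and each vertex $x_0$ *contributes* the edges $L_A(x_0,\vec x)$. The *cone* ${\downarrow}v$ consists of $v$ and its descendants.

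**Definition 3.2.** Let $d\ge1$. A plan is *$d$-linked* if every vertex $v$ is joined to each of its ports $s$ by a path whose vertices, other than $s$, lie in ${\downarrow}v$ and at most $d$ levels below $v$.

**Lemma 3.3.** *In a $d$-linked plan, every cone ${\downarrow}v$ is connected, and $N({\downarrow}v)$ is the set of ports of $v$. The components of ${\downarrow}v\setminus\{v\}$ are the cones of the children of $v$.*

*Proof.* Every vertex other than the root is joined to its parent through its own cone, so cones are connected. Every edge is a loop or joins a vertex to one of its ports. Hence the cones of siblings are not adjacent, and an edge leaving ${\downarrow}v$ ends at a port of $v$. Each port is adjacent to ${\downarrow}v$ by Definition 3.2. ∎

## 4. Grammars to plans

For a graph $X$, let $X^+$ have one extra vertex, the *apex*, with an edge to every other vertex. These edges carry a reserved label, so $X\cong Y$ if and only if $X^+\cong Y^+$.

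Fix a grammar for $X$ of width $w$ and link height at most $h$. We modify it in two ways.

First, we create the apex in the start rule, pass it to every call, and join it to all other vertices of every rule. The width becomes $w+1$. The link height does not grow, since the apex is adjacent to all other ports.

Second, we remove repetitions from calls, by using a separate nonterminal for each way of identifying the ports of $A$. This multiplies the size by $2^{\mathrm{poly}(w)}$. A link of a new nonterminal lifts to a link of $A$, so again the link height does not grow.

Order the non-port vertices of each rule, starting with the apex in the start rule. Write $u\prec v$ if $u$ is created at a proper ancestor of the node that creates $v$, or earlier at the same node. The predecessors of a vertex form a finite chain, and adjacent vertices are comparable. It follows that every non-empty connected set has a least element.

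Let $C_v$ be the component of $v$ in the subgraph induced by $\{u : u\succeq v\}$. A component of $C_v\setminus\{v\}$ with least element $u$ equals $C_u$; we call such a $u$ a *child* of $v$. This makes the vertices of $X^+$ into a tree, rooted at the apex, in which the cone of $v$ is $C_v$.

If $u$ is a child of $v$, then
$$v\in N(C_u)\subseteq N(C_v)\cup\{v\}.$$
So $N(C_v)$ consists of proper ancestors of $v$. Each of them is adjacent to a vertex created at or below the node that creates $v$, and is therefore present at that node. In particular, $|N(C_v)|\le w$.

Give $v$ the type $(A,j)$ if it is created as a copy of the vertex $j$ of $R_A$. Its ports are the elements of $N(C_v)$, listed according to a fixed order on $R_A$. The part of the graph generated from the node that creates $v$ is a copy of $[\![A]\!]$, and contains all edges incident with $C_v$. Consequently, the type of $v$ determines its loops, its edges to its ports, and the number of its children along each branch. We have thus defined a plan whose graph is $X^+$.

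**Lemma 4.1.** *This plan is $(w+1)(h+1)$-linked.*

*Proof.* Let $s\in N(C_v)$, and let $R$ be the copy of the rule that creates $v$. Take a path from $v$ to $s$ through $C_v$, and cut it at the vertices of $R$. Every portion is an edge of $R$ or a link of one call. Replace each link by one whose inner vertices have depth less than $h$ within that call.

The new vertices are greater than $v$, so the resulting walk still lies in $C_v$ until it reaches $s$. Its vertices are created at most $h$ derivation levels below $R$. A $\prec$-chain contains at most $w+1$ vertices from each level, which gives the bound. ∎

**Lemma 4.2.** *The plan can be computed in time $n^{O(1)}2^{\mathrm{poly}(w)}$, where $n$ is the size of the original grammar.*

The proof is in Appendix A. We summarise the construction as follows.

**Theorem 4.3.** *From a grammar for $X$ of size $n$, width $w$ and link height at most $h$, one can compute a $(w+1)(h+1)$-linked plan for $X^+$, with arities at most $w$, in time $n^{O(1)}2^{\mathrm{poly}(w)}$.*

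## 5. Runs

Throughout Sections 5–7 we fix two $d$-linked plans of size at most $M$, with arities at most $k$. We call their graphs $G$ and $H$, and put
$$K=3(k+1)(2d+2).$$
A run walks down the tree of $G$ while building a copy of $H$. It may build that copy in a different order from the one given by the plan of $H$.

### 5.1. Sketches

A sketch records a partly built portion of $H$.

**Definition 5.1.** A *sketch* has finitely many *names*, each either *open* or *closed*, and a countable multiset of *items*. An item is one of the following:

- a labelled edge between names;
- $\mathsf{cone}(B,\vec x)$;
- $\mathsf{gap}(B,\vec x;B',\vec y)$.

Here $B$ and $B'$ are types of the plan of $H$, and each of $\vec x$ and $\vec y$ is a tuple of distinct names of the corresponding arity. The names in $\vec y\setminus\vec x$ are *pending* in the gap.

The item $\mathsf{cone}(B,\vec x)$ stands for the cone of a vertex $v$ of type $B$ with ports $\vec x$. The gap stands for ${\downarrow}v\setminus{\downarrow}v'$, where $v'$ is some proper descendant of $v$ with type $B'$ and ports $\vec y$. Its pending names refer to vertices on the unspecified path from $v$ to $v'$.

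**Definition 5.2.** An *expansion* replaces one copy of an item in one of four ways. All fresh names are open.

1. Replace $\mathsf{cone}(B,\vec x)$ by the edges $L_B(x_0,\vec x)$, for a fresh $x_0$, and by $\mathsf{cone}(B',x\circ\iota)$ for every branch $(B',\iota)$ of $B$, with its multiplicity.
2. Replace $\mathsf{cone}(B,\vec x)$ by $\mathsf{gap}(B,\vec x;B',\vec y)$ and $\mathsf{cone}(B',\vec y)$, where each name in $\vec y$ is fresh or belongs to $\vec x$.
3. Replace $\mathsf{gap}(B,\vec x;B'',\vec z)$ by $\mathsf{gap}(B,\vec x;B',\vec y)$ and $\mathsf{gap}(B',\vec y;B'',\vec z)$. Each name in $\vec y$ must be fresh or belong to $\vec x$ or $\vec z$, and we require $\vec x\cap\vec z\subseteq\vec y$.
4. Suppose that $\vec y=x\circ\iota$ for a branch $(B',\iota)$ of $B$ and a name $x_0\notin\vec x$. Replace $\mathsf{gap}(B,\vec x;B',\vec y)$ by the items listed in (1), using this $x_0$ and omitting one copy of $\mathsf{cone}(B',\vec y)$.

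We say that (1) and (4) *place* the name $x_0$.

The *initial sketch* consists of one cone item, for the start type of the plan of $H$.

To obtain the *components* of a sketch, first discard the edges whose ends are both closed. Then join each remaining copy of an item to the open names it mentions, and take connected components. Each component is regarded as a sketch, together with the closed names it mentions. In particular, a copy of a cone item without open names is a component by itself.

### 5.2. Rounds and acceptance

**Definition 5.3.** A *position* consists of a type $A$ of the plan of $G$, a tuple $\vec s$ of $k_A$ distinct closed names, and a sketch whose closed names belong to $\vec s$. In addition, some open names and gaps of the sketch are *marked*. A *round* from this position has three stages.

1. Perform at most $K$ expansions.
2. Choose an open name $s_0$ that is not pending in any gap, and close it. The edges with both ends closed must now be exactly $L_A(s_0,\vec s)$.
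3. Choose a bijection between the components and the branches of $A$, counted with multiplicity. The component $F$ matched with $(B,\iota)$ may mention only those closed names that belong to $s\circ\iota$. It gives the *successor* $(B,s\circ\iota,F)$.

Marks record outstanding work. When a marked gap is split by expansion (3), both new gaps are marked. All other new objects are unmarked. A mark disappears when its name is closed, or when its gap is removed by expansion (4).

A successor that inherits no mark is a *checkpoint*, and all its open names and gaps then become marked. This is the breakpoint construction of Miyano and Hayashi [12].

**Definition 5.4.** A *run* assigns a position and a round to each vertex of the tree of $G$. The root receives its own type and the initial sketch. The children of a vertex receive the successors of its round, along the corresponding branches. The run is *accepting* if every infinite downward path contains infinitely many checkpoints.

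## 6. Runs to isomorphisms

We first check that gaps do not allow anything other than $H$ to be built. A *resolution* of a gap is a finite sequence of expansions (3) and (4) that eliminates the gap and all gaps arising from it.

**Lemma 6.1.** *A resolution of $\mathsf{gap}(B,\vec x;B',\vec y)$ has the same effect as applying expansion (1) to $\mathsf{cone}(B,\vec x)$ one or more times along a downward path, and omitting a final item $\mathsf{cone}(B',\vec y)$. It places each pending name of the gap, and each fresh name that it introduces, exactly once. It places no other name.*

*Proof.* We use induction on the resolution. For a single expansion (4), the claim holds by definition.

Otherwise the first step splits a gap from $\vec x$ to $\vec z$ at some $\vec y$. Concatenate the two paths given by induction. Apart from names introduced later, the first places $\vec y\setminus\vec x$ and the second places $\vec z\setminus\vec y$. These sets are disjoint. Both avoid $\vec x$, because $\vec x\cap\vec z\subseteq\vec y$. Their union consists of $\vec z\setminus\vec x$ and the fresh names of $\vec y$. ∎

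In a run, we may choose every fresh name to be different from all names introduced elsewhere. Each open name, and each copy of an item, then travels along a single path of the tree until it is closed, expanded or discarded.

**Lemma 6.2.** *In an accepting run, every name is eventually closed, every gap is resolved, and every copy of a cone item is expanded.*

*Proof.* A name that stays open travels along an infinite path. It is marked at the next checkpoint, after which there can be no further checkpoint on that path. This contradicts acceptance.

The same argument excludes a gap that is never expanded, as well as an infinite sequence of gaps each split off from its predecessor. By König's lemma, the binary tree of splittings of a gap is finite. The gap is therefore resolved.

Finally, a cone item mentions finitely many names. If it has not been expanded by the time these are all closed, it becomes a component by itself. The next round must expand it in order to obtain an open name. ∎

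**Theorem 6.3.** *If there is an accepting run, then $G\cong H$.*

*Proof.* Let $H'$ be the graph formed by all names and all edges that appear in the run. By Lemmas 6.1 and 6.2, every expansion (2), together with the resolution of its gap, amounts to a non-empty sequence of expansions (1). Every cone item is expanded, and every name is placed exactly once. Thus $H'$ is a complete unfolding of the plan of $H$, and $H'\cong H$.

Let $f(v)$ be the name closed in the round at $v$. Every name is closed exactly once, so $f$ is a bijection from the vertices of $G$ to those of $H'$. By induction down the tree, the tuple $\vec s$ at $v$ is the image under $f$ of the ports of $v$.

Stage 2 at $v$ shows that $f$ maps the edges contributed by $v$ to edges of $H'$. Conversely, when an edge of $H'$ appears, one of its ends is being placed. That end is open, because pending names are never closed. The edge is then carried along until its last open end is closed. Stage 2 of that round shows that it is the image of an edge of $G$. ∎

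## 7. Isomorphisms to runs

For the converse, we want a run whose positions come from a set of exponential size.

**Definition 7.1.** A sketch is *small* if it can be obtained from the initial sketch by performing at most $K$ expansions, closing at most $k$ names that are not pending, and taking a component. A position is small if its sketch is.

We shall describe every connected set $P$ in $H$ with $|N(P)|\le k$ by a small sketch. In Sections 7.1 and 7.2, all vertices and cones belong to $H$, and vertices serve as their own names.

### 7.1. Exposed vertices

**Definition 7.2.** Let $P$ be connected. A vertex $v\in P$ is *exposed* in $P$ if

- (a) some descendant at most $d$ levels below $v$ lies outside $P$; or
- (b) two children of $v$ have cones that are not contained in $P$.

We write $E(P)$ for the set of exposed vertices.

If $v\in P$ is not exposed, then its children lie in $P$. By Definition 3.2, its ports lie in $P\cup N(P)$. Note also that an exposed vertex remains exposed in every connected subset of $P$ that contains it.

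The next lemma bounds the number of vertices that a sketch must record explicitly.

**Lemma 7.3.** *Let $S$ be a finite set of vertices. Taken together, the components of $H-S$ have at most $(2d+1)|S|$ exposed vertices.*

*Proof.* Let $v$ be exposed in a component $P$, and note that $N(P)\subseteq S$.

In case (a), follow the tree from $v$ towards the offending descendant, and let $y$ be the first vertex outside $P$. The parent of $y$ lies in $P$ and is a port of $y$. By Definition 3.2, the two are joined by a path that goes at most $d$ levels below $y$. This path contains a vertex of $N(P)$, which lies in ${\downarrow}y$. Hence $v$ is one of the $2d$ nearest proper ancestors of a vertex in $S$.

In case (b), let $u$ be either of the two children. The set ${\downarrow}u\cup\{v\}$ is connected, and meets both $P$ and its complement. So ${\downarrow}u$ contains a vertex of $S$. It follows that $v$ is the lowest common ancestor of two vertices of $S$, and there are at most $|S|$ such ancestors. ∎

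### 7.2. The sketch of a connected set

Let $P$ be connected, with $N(P)$ finite. A *frame* of $P$ is a finite set $E$ with $E(P)\subseteq E\subseteq P$, such that every $v\in P\setminus E$ has at most one child whose cone is not contained in $P\setminus E$.

If $v$ has no such child, we call it *full*. Otherwise we call $v$ *quiet*, and the child its *exit*. An exit is quiet or belongs to $E$. Following exits leads towards a fixed descendant outside $P\setminus E$, so the quiet vertices form disjoint finite chains.

The set $E(P)$ is itself a frame. It is finite by Lemma 7.3, and a cone contained in $P$ has no exposed vertex.

**Definition 7.4.** For a frame $E$, the sketch $\mathsf{Sk}(P,E)$ has the following items:

- a cone item, with the type and ports of $v$, for every full $v$ that has no parent in $P\setminus E$;
- a gap for every maximal quiet chain, from the type and ports of its first vertex to the type and ports of the exit of its last vertex;
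- the edges contributed by vertices of $E\cup N(P)$ that have an end in $P$.

Its closed names are the vertices of $N(P)$. Its open names are the vertices of $E$ and the other vertices of $P$ mentioned by items. We abbreviate $\mathsf{Sk}(P,E(P))$ to $\mathsf{Sk}(P)$.

The *region* of the cone item for $v$ is ${\downarrow}v$. The region of a gap from $v$ to $v'$ is ${\downarrow}v\setminus{\downarrow}v'$. These regions partition $P\setminus E$. Pending names lie on quiet chains, so no vertex of $E$ is pending.

**Lemma 7.5.** *If $E\subseteq E'$ are frames of $P$, then at most $3|E'\setminus E|$ expansions turn $\mathsf{Sk}(P,E)$ into $\mathsf{Sk}(P,E')$.*

*Proof.* Choose $e\in E'\setminus E$ with no proper ancestor in $E'\setminus E$. Then $E\cup\{e\}$ is a frame. Indeed, a vertex violating the condition would belong to $E'\setminus E$, because $E'$ is a frame. It would also be a proper ancestor of $e$, because $E$ is a frame. By induction, it suffices to add $e$ using three expansions. We distinguish two cases.

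- Suppose that $e$ lies in the region of the cone item for $v$. If $e\ne v$, use expansion (2) to obtain a gap from $v$ to $e$ and a cone item for $e$. Then place $e$ by expansion (1).
- Suppose that $e$ lies in the region of a gap. It must lie on the quiet chain, since otherwise the chain vertex at which it branches off would violate the frame condition for $E\cup\{e\}$. Use expansion (3) at most twice to isolate the gap from $e$ to its exit, and then apply expansion (4). The condition on common names holds because ports are passed from parent to child.

The names introduced in these steps are fresh. A vertex in the region of a cone item is not mentioned by any item. A vertex in the region of a gap from $v$ to $v'$ is mentioned only if it is a port of $v'$. Finally, adding $e$ changes neither the status nor the exit of any vertex outside its region. ∎

We can now show that deleting vertices from $P$ corresponds to splitting its sketch.

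**Lemma 7.6.** *Let $P$ be connected, and let $U\subseteq P$ satisfy $|N(P)\cup U|\le k+1$. At most $K$ expansions turn $\mathsf{Sk}(P)$ into a sketch in which the vertices of $U$ are open names that are not pending. After these names are closed:*

1. *the edges with both ends closed are exactly the edges of $H$ within $N(P)\cup U$ that have an end in $U$;*
2. *the components are exactly the sketches $\mathsf{Sk}(Q)$, one for each component $Q$ of $P\setminus U$.*

*Proof.* Let $E'$ be the union of $U$ and all the sets $E(Q)$. It contains $E(P)$. Each $Q$ is a component of $H-(N(P)\cup U)$, so Lemma 7.3 gives $|E'|\le(k+1)(2d+2)$.

Let $v\in Q\setminus E(Q)$. Its children lie in $Q$, and their cones are connected. Hence the cone of a child is contained in $P\setminus E'$ if and only if it is contained in $Q\setminus E(Q)$. It follows that $E'$ is a frame of $P$, and that the cone items and gaps of $\mathsf{Sk}(P,E')$ are those of the sketches $\mathsf{Sk}(Q)$ taken together. By Lemma 7.5, we reach $\mathsf{Sk}(P,E')$ within $K$ expansions.

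Every edge of $H$ is contributed by one of its ends. Since $U\subseteq E'$, this proves (1). Since $N(Q)\subseteq N(P)\cup U$, it also shows that the edge items with an end in $Q$ are those of $\mathsf{Sk}(Q)$.

The open names of $\mathsf{Sk}(Q)$ lie in $Q$, so different sketches $\mathsf{Sk}(Q)$ share no open name. It remains to see that each of them is a single component. Every vertex of $Q$ is an open name or lies in the region of an item; if both hold, that item mentions it. Every edge within $Q$ is either an item, or has both ends in the region or among the names of a single item. As $Q$ is connected, so is $\mathsf{Sk}(Q)$. ∎

**Lemma 7.7.** *If $G\cong H$, then there is an accepting run all of whose positions are small.*

*Proof.* Let $f:G\to H$ be an isomorphism. For a vertex $v$ of $G$, put $P_v=f({\downarrow}v)$. By Lemma 3.3, $P_v$ is connected and $N(P_v)$ is the image of the ports of $v$. Assign to $v$ its type, the image of its tuple of ports, and the sketch $\mathsf{Sk}(P_v)$.

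At the root, this is the initial sketch. Each $\mathsf{Sk}(P_v)$ is small, by Lemma 7.6 applied to the whole of $H$ with $U=N(P_v)$.

For the round at $v$, apply Lemma 7.6 to $P_v$ with $U=\{f(v)\}$. Part (1) supplies the check in stage 2. The components of $P_v\setminus\{f(v)\}$ are the sets $P_u$ for the children $u$ of $v$, so part (2) supplies stage 3. The marks are determined by the rounds.

For acceptance, consider a vertex $v$ on an infinite downward path. Let $Z$ consist of the marked names at $v$ and the vertices on the quiet chains of its marked gaps. This set is finite. Until the next checkpoint, every marked name at a later vertex $u$ belongs to $Z\cap P_u$, and so does the non-empty chain of every marked gap. The sets $P_u$ along the path decrease and have empty intersection, so eventually $Z\cap P_u=\emptyset$. Another checkpoint must therefore occur. ∎

### 7.3. Finding a run

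For sets $X$ and $Y$ of small positions, let $\Phi(X,Y)$ be the set of small positions that have a round whose checkpoints lie in $X$ and whose other successors lie in $Y$. Positions are taken up to renaming. Using greatest and least fixed points, define
$$W=\nu X.\,\mu Y.\,\Phi(X,Y).$$

**Lemma 7.8.** *The initial position lies in $W$ if and only if there is an accepting run all of whose positions are small.*

*Proof.* Rank each position in $W$ by the stage at which it enters $\mu Y.\,\Phi(W,Y)$. It has a round whose successors lie in $W$, and have smaller rank unless they are checkpoints. Using these rounds from the initial position gives an accepting run.

Conversely, let $X$ be the set of positions of an accepting run with small positions. No infinite downward path avoids checkpoints, so well-founded induction on the vertices of the run gives $X\subseteq\mu Y.\,\Phi(X,Y)$. Hence $X\subseteq W$. ∎

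**Lemma 7.9.** *The set $W$ can be computed in time $2^{\mathrm{poly}(k,d,\log M)}$.*

*Proof.* Call a quantity *moderate* if it is bounded by $2^{\mathrm{poly}(k,d,\log M)}$. We store equal items together, with their multiplicity.

After $O(K)$ expansions, a sketch has $O(K(k+1))$ names, $O(K)$ gaps and $O(KM)$ distinct items. An expansion selects an item, a type or branch, and a tuple of names, so it has moderately many choices. Marks are carried only by names and gaps. Hence there are moderately many small positions, and we can list them. The same holds for the first two stages of a round. Equality up to renaming can be tested by trying all renamings.

For stage 3, we have two finite lists with multiplicities: the branches and the distinct components. The sets $X$ and $Y$, together with the condition on closed names, determine which pairs may be matched. We need a matrix over $\mathbb N\cup\{\omega\}$, supported on these pairs, with prescribed row and column sums. Such a matrix exists exactly when

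- every row of sum $\omega$ may be matched with some column of sum $\omega$, and vice versa; and
- some matrix over $\mathbb N$, supported on the allowed pairs, achieves all the prescribed finite sums.

These conditions are necessary because the lists are finite. They are sufficient because we can put $\omega$ at every allowed pair whose row and column sums are both $\omega$. The second condition is a network flow problem, solvable in time polynomial in its binary encoding.

Thus $\Phi$ can be evaluated in moderate time. The nested fixed point needs a number of evaluations quadratic in the number of small positions. ∎

Combining Theorem 6.3 with Lemmas 7.7–7.9 gives the algorithm.

**Theorem 7.10.** *Isomorphism of the graphs of two $d$-linked plans, of size at most $M$ and with arities at most $k$, is decidable in time $2^{\mathrm{poly}(k,d,\log M)}$.*

Theorem 4.3 and Lemma 2.4 transfer this bound to grammars.

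**Corollary 7.11.** *For grammars of size at most $n$, width at most $w$ and link height at most $h$, isomorphism of the generated graphs is decidable in time $2^{\mathrm{poly}(w,h,\log n)}$. In particular, isomorphism of equational graphs is in EXPTIME.*

## 8. Pushdown graphs

A *prefix rewriting system* consists of an initial word and finitely many rules $u\xrightarrow{a}v$, where $u$ and $v$ are words. These rules give edges $u\gamma\xrightarrow{a}v\gamma$ for all words $\gamma$. The *pushdown graph* of the system is the part reachable from the initial word by directed paths. A pushdown automaton is the special case in which each configuration starts with a control state.

We first generate the graph on all words. Let $D$ be the set of prefixes of the initial word and of both sides of all rules, and let $\ell$ be their maximum length. Use a start nonterminal and a nonterminal $A_c$ for each letter $c$. Every grammar rule has vertex set $D$, with the rewriting rules as its edges. The ports of $A_c$ are those $x$ for which $xc\in D$. Every rule calls each $A_c$, passing $xc$ for the port $x$.

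At the node reached by the calls $c_1,\dots,c_m$, the vertex $x$ represents the word $xc_m\cdots c_1$. Since $D$ is prefix-closed, the nodes representing a given word form a non-empty path, along which its copies are identified. So the grammar generates the intended graph, and has polynomial size.

To retain only the reachable part, annotate each nonterminal with its set of reachable ports. A vertex created at or below a non-root node is reachable precisely when it can be reached from one of these ports, within the graph generated from that node. Using the directed links from Lemma 2.4, we can compute the reachable vertices of each rule from the top down. We delete the other vertices and annotate the calls accordingly.

This *restricted grammar* has exponential size and width at most $|D|$. Applying Lemma 2.4 to it would give only an exponential bound on link height, so we need a separate argument.

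**Lemma 8.1.** *The restricted grammar has link height polynomial in the size of the rewriting system.*

*Proof.* Consider a link of an annotated nonterminal, and assume that it has inner vertices. A port is passed down at most $\ell$ times, so its non-port neighbours have depth at most $\ell$. Call a reachable non-port vertex of depth at most $\ell$ an *entry*. For an entry $e$, let $F(e)$ be the set of vertices reachable from $e$ by directed paths that avoid the ports.

Every reachable non-port vertex lies in some $F(e)$. Hence each edge between inner vertices of the link has both ends in a single $F(e)$. The first and last inner vertices are entries. We thus obtain entries $e_1,\dots,e_t$, starting and ending with these two vertices, such that $F(e_i)$ meets $F(e_{i+1})$ for each $i$. It suffices to join $e_i$ to $e_{i+1}$ through $F(e_i)\cup F(e_{i+1})$ at polynomial depth.

In the unrestricted grammar, replace every vertex $v$ by two copies and an edge $v^+\to v^-$. Replace every edge $u\to v$ by $u^+\to v^+$ and $v^-\to u^-$. This grammar has polynomial size, and so has polynomial directed link height $h$.

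Since $F(e_i)$ meets $F(e_{i+1})$, there is a directed path from $e_i^+$ to $e_{i+1}^-$ that avoids the ports. Cut it at the vertices of depth at most $\ell$. Each portion with inner vertices is a directed link of a node at depth $\ell+1$. It can therefore be replaced by one that stays at depth at most $\ell+h$. Forgetting the signs gives a walk through $F(e_i)\cup F(e_{i+1})$, as required. ∎

Corollary 7.11 now applies with $w$, $h$ and $\log n$ all polynomial. If the isomorphism must preserve the initial word, we add a loop with a reserved label at that word in the start rule.

**Theorem 8.2.** *Isomorphism of pushdown graphs, rooted or unrooted, is in EXPTIME.*

## 9. Lower bounds

We reduce from acceptance by alternating machines in polynomial space, which is EXPTIME-complete [6]. We may assume that the tape lies in $\{0,1\}^n$ and that all computations halt. Boolean connectives are encoded by the usual gadgets for tree isomorphism [8], which Lohrey and Mathissen [11] also use for regular trees.

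A *gate system* is a finite, possibly recursive, set of equations of the forms
$$g=g_1\wedge g_2,\qquad g=g_1\vee g_2,\qquad g=[i:=b]\,g_1,\qquad g=[i=b].$$
Gates are evaluated on tapes $\tau\in\{0,1\}^n$. The third form evaluates $g_1$ after writing $b$ in cell $i$, and the fourth tests that cell. We take the greatest solution.

A machine gives a gate system of polynomial size. For a state $q$ and a head position $i$, use
$$g_{q,i}=\bigvee_{b\in\{0,1\}}\Bigl([i=b]\wedge\bigodot_{(q',b',i')}[i:=b']\,g_{q',i'}\Bigr).$$
Here $\bigodot$ ranges over the moves available on reading $b$. It is a conjunction if $q$ is universal, and a disjunction if $q$ is existential. Accepting states use $[1=0]\vee[1=1]$, and rejecting states use $[1=0]\wedge[1=1]$. The start gate writes all $n$ cells of the initial tape. By induction on the height of computations, it is true exactly when the machine accepts.

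For $s\in\{0,1\}$, define unordered edge-labelled trees $t_s(g,\tau)$ as follows.

- For a conjunction, the root has the subtrees $t_s(g_1,\tau)$ and $t_s(g_2,\tau)$, along edges labelled $1$ and $2$.
- For a disjunction, the root has a child for each pair of bits $(s_1,s_2)$ with $s_1\oplus s_2=s$, along an edge labelled $\vee$. This child has the subtrees $t_{s_1}(g_1,\tau)$ and $t_{s_2}(g_2,\tau)$, along edges labelled $1$ and $2$.
- For an assignment, an edge labelled $[i:=b]$ leads to $t_s(g_1,\tau[i:=b])$.
- For a test, the tree is a coloured leaf. Any colouring will do, provided that the colours for $s=0$ and $s=1$ agree exactly when $\tau_i=b$.

**Lemma 9.1.** *The gate $g$ is true on $\tau$ if and only if $t_0(g,\tau)\cong t_1(g,\tau)$.*

*Proof.* Suppose that the trees are isomorphic. For a conjunction or an assignment, the corresponding subtrees are isomorphic, and for a test we have $\tau_i=b$. For a disjunction, the child $(0,0)$ is mapped to $(1,0)$ or $(0,1)$, so the two trees of $g_1$ or the two trees of $g_2$ are isomorphic. The pairs $(g,\tau)$ with isomorphic trees thus form a post-fixed point, which is contained in the greatest solution.

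Conversely, build an isomorphism level by level. At each stage, we match either identical trees or the two trees of a true gate. At a disjunction, choose a true argument $g_j$ and match the children by flipping $s_j$. In the other cases the matching is forced. ∎

It remains to generate these trees from descriptions of polynomial size.

**Grammars.** Use a nonterminal for each pair $(g,s)$, with ports $x,z_0,z_1,c_1,\dots,c_n$. The port $x$ is the current tree node. The start rule creates $z_0$ and $z_1$, with differently labelled loops, and they are passed on unchanged. Each $c_i$ is instantiated by $z_{\tau_i}$, so an assignment simply passes $z_b$ in place of $c_i$.

The rules build the tree as described above. A test $[i=b]$ adds an edge from $x$ to $c_i$ if $s=0$, and from $x$ to $z_b$ if $s=1$. The target of this edge serves as the colour. An isomorphism must fix $z_0$ and $z_1$, so the graphs for $s=0$ and $s=1$ are isomorphic exactly when the coloured trees are.

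**Pushdown automata.** Apart from colours, each tree is the unfolding of a graph of polynomial size. Use the edges of that graph as stack symbols, so that a stack identifies a tree node. A control state $r$ generates the tree by pushing.

For each cell $i$ and bit $b$, add a control state $(i,b)$, with the following transitions on fresh labels.

- On an edge $[i:=b]$, the state $r$ can also push and enter $(i,b)$.
- The state $(i,b)$ can follow every tree edge that is not an assignment to cell $i$, keeping its state.
- The state $(i,b)$ has a transition labelled $(i,b)$ to $r$, which leaves the stack unchanged.

Thus $(i,b)$ is reachable at a tree node precisely when the last assignment to cell $i$ wrote $b$. The third kind of transition attaches this configuration to its tree node.

At a test $[i=b]$ with $s=1$, give the state $(i,1-b)$ a loop with a further label. For $s=0$, add nothing. The loop belongs to the reachable graph exactly when $s=1$ and $\tau_i\ne b$, so it provides a suitable colour. All other added structure is determined by the edge labels of the tree. Hence isomorphisms of the coloured trees extend to the pushdown graphs, and isomorphisms of the pushdown graphs restrict to the coloured trees. They necessarily preserve the root.

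Together with Corollary 7.11 and Theorem 8.2, these reductions complete the classification.

**Theorem 9.2.** *Isomorphism of equational graphs is EXPTIME-complete. So is isomorphism of pushdown graphs, rooted or unrooted, whether they are given by pushdown automata or by prefix rewriting systems.*

## 10. Related work

The closest result is Courcelle's decidability theorem [7]. His proof gives more than an algorithm, since it characterises each equational graph by a logical formula. Our argument yields no such formula, and uses no decision procedure for logic. The correspondence between pushdown graphs and finitely presented graph decompositions is due to Muller and Schupp [13], and Caucal [4] made it effective in terms of grammars; see also [5]. What Section 8 adds is the bound on link height.

Lohrey and Mathissen [11] proved that isomorphism of regular trees is P-complete when the trees are given by deterministic finite automata, and EXPTIME-complete for non-deterministic ones. Our lower bounds follow their method, with the tape stored in ports or in reachable control states. Lohrey, Maneth and Peternek [10] treated finite trees compressed by grammars. Wächter [15] recently proved NL-completeness for deterministic context-free trees, and proposed more general context-free graphs as a subject for further study.

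Comparing a decomposition of one graph with the separators and components of another goes back to Bodlaender's algorithm for finite graphs of bounded treewidth [2]. In an infinite graph there are infinitely many separators to consider, and Lemma 7.6 reduces them to exponentially many descriptions. The trees of Section 4 are elimination trees with connected cones, as used for finite graphs by Bojańczyk and Pilipczuk [3]. Derivations with a hole are a classical device in context-free recognition [14].

For automatic structures, which are another kind of finitely presented infinite object, isomorphism is $\Sigma^1_1$-complete [9].

## 11. Further work

Our lower bound for grammars uses an unbounded number of ports, as well as repeated arguments in calls. It does not apply to grammars of fixed width, or to grammars without repetitions. The upper bound covers both classes, but it may not be optimal for them. The results on compressed trees [10] make it natural to ask whether fixed width admits a polynomial-time algorithm.

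Corollary 7.11 applies to any succinct presentation that can be expanded in exponential time to a grammar of polynomial width and polynomial link height. Section 8 verifies this for restriction to reachable configurations. We have not done so for restriction to an arbitrary regular set of configurations given by a non-deterministic automaton, where the proof of Lemma 8.1 is no longer available.

## References

[1] M. Benedikt, S. Göller, S. Kiefer, A. S. Murawski. Bisimilarity of pushdown automata is nonelementary. LICS 2013.

[2] H. L. Bodlaender. Polynomial algorithms for graph isomorphism and chromatic index on partial $k$-trees. *J. Algorithms* 11 (1990).

[3] M. Bojańczyk, M. Pilipczuk. Optimizing tree decompositions in MSO. STACS 2017.

[4] D. Caucal. On the regular structure of prefix rewriting. *Theoret. Comput. Sci.* 106 (1992).

[5] D. Caucal. Deterministic graph grammars. In *Logic and Automata: History and Perspectives*, Amsterdam University Press, 2008.

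[6] A. K. Chandra, D. Kozen, L. J. Stockmeyer. Alternation. *J. ACM* 28 (1981).

[7] B. Courcelle. The monadic second-order logic of graphs IV: Definability properties of equational graphs. *Ann. Pure Appl. Logic* 49 (1990).

[8] B. Jenner, J. Köbler, P. McKenzie, J. Torán. Completeness results for graph isomorphism. *J. Comput. System Sci.* 66 (2003).

[9] B. Khoussainov, A. Nies, S. Rubin, F. Stephan. Automatic structures: richness and limitations. *Log. Methods Comput. Sci.* 3 (2007).

[10] M. Lohrey, S. Maneth, F. Peternek. Compressed tree canonization. ICALP 2015.

[11] M. Lohrey, C. Mathissen. Isomorphism of regular trees and words. *Inform. and Comput.* 224 (2013). arXiv:1102.2782.

[12] S. Miyano, T. Hayashi. Alternating finite automata on $\omega$-words. *Theoret. Comput. Sci.* 32 (1984).

[13] D. E. Muller, P. E. Schupp. The theory of ends, pushdown automata, and second-order logic. *Theoret. Comput. Sci.* 37 (1985).

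[14] W. L. Ruzzo. Tree-size bounded alternation. *J. Comput. System Sci.* 21 (1980).

[15] J. P. Wächter. Context-free trees. arXiv:2603.08624, 2026.

## Appendix A. Proofs about grammars

*Proof of Lemma 2.4.* The edges between ports of $[\![A]\!]$ come from $R_A$ or from the edges between ports of its calls. They can therefore be computed as a least fixed point, in polynomial time.

Let $\Lambda_j$ be the set of triples $(A,p,q)$ for which some link of $A$ joins $p$ to $q$ and has all inner vertices at depth less than $j$. The preceding computation gives $\Lambda_0$.

Cut a link of $A$ at the vertices of $R_A$. Vertices created below different calls are not adjacent, so each portion is an edge of $R_A$ or the image of a link of one call. Now add to $R_A$ an edge between two arguments of a call whenever the corresponding ports are related by $\Lambda_j$. Then $(A,p,q)\in\Lambda_{j+1}$ if and only if $p\neq q$ and this finite graph has a path from $p$ to $q$ with no port in between.

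Hence $\Lambda_{j+1}$ is a function of $\Lambda_j$, computable in polynomial time. The sequence is increasing and there are at most $nw^2$ triples, so it is constant from $j=nw^2$ onwards. The same proof applies to directed paths. ∎

*Proof of Lemma 4.2.* We work with the modified grammar. Consider a vertex $v$ of type $(A,j)$. Add to $R_A$ an edge for each pair of call arguments whose ports are joined by a link. In this finite graph, take the component of $j$ among the non-port vertices that are not earlier than $j$. Cutting paths as above shows that the neighbours of this component form $N(C_v)$. The edges contributed by $v$ can be read from $R_A$ and from the edges between ports of its calls. Lemma 2.4 supplies all the required information.

It remains to count children. A vertex $u$ is a child of $v$ if and only if $v$ is the $\prec$-greatest element of $N(C_u)$. For vertices created at the same node as $v$, we check this directly.

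For each node further down, record its nonterminal, together with the partial map saying which of its ports are which vertices of the copy of $R_A$. This record and the type of $u$ determine whether $u$ is a child of $v$, and along which branch. The record of a node is determined by the record of its parent and the call that was made.

The number of nodes with a given record is therefore a number of walks in a finite directed multigraph of size $n^{O(1)}2^{\mathrm{poly}(w)}$. It is $\omega$ if one of these walks meets a cycle. Otherwise it can be computed by dynamic programming, and its binary length is polynomial in the size of the multigraph. Summing these numbers gives the multiplicities. ∎
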